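\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trop}{{\mathrm{trop}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\conv}{conv}

\title{Refined curve counting with flows on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Block and G\"ottsche proved that refined counts of tropical curves satisfy
the refined Caporaso--Harris recursion on the plane, on rational ruled
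surfaces and on $\PP(1,1,m)$. We give a short, self-contained proof, which
includes the independence of these counts of the point conditions, in any
genus and with any tangencies. We describe a tropical curve by the moments
of its edges. These form a flow on the underlying graph, and elementary
facts about flows replace the dimension theory of tropical moduli spaces.
We then obtain the refined node polynomials, for $d\ge\delta$, directly from
the recursion, without floor diagrams or templates.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Severi degree} counts plane curves of degree $d$ with $\delta$
nodes through $\frac{d(d+3)}2-\delta$ general points. Caporaso and
Harris~\cite{CH} determined it by a recursion for curves with prescribed
tangencies to a line, and Vakil~\cite{Va} did the same on rational ruled
surfaces. Mikhalkin~\cite{Mi05} expressed it as a weighted count of tropical
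curves.

Both descriptions can be deformed by means of the \emph{quantum numbers}
\[
[k]=\frac{y^{k/2}-y^{-k/2}}{y^{1/2}-y^{-1/2}},\qquad k\in\ZZ .
\]
G\"ottsche and Shende~\cite{GS} inserted them into the recursion, which
defines the \emph{refined Severi degrees}. Block and G\"ottsche~\cite{BG}
inserted them into Mikhalkin's multiplicities. Their main theorem says that
the results agree. We prove it in its relative form
\cite[Theorems~1.1, 7.3 and~7.5]{BG}.

\begin{theorem}\label{thm:main}
Consider $\PP^2$, a rational ruled surface, or $\PP(1,1,m)$. For any number
of nodes $\delta$ and any tangency conditions $\alpha,\beta$, the tropical
refined Severi degree $N^{d,\delta}_\trop(\alpha,\beta)$ is independent of
the generic point configuration. These Laurent polynomials satisfy the
recursion~\eqref{eq:rec} and its initial conditions. Hence they equal the
refined Severi degrees $N^{d,\delta}(\alpha,\beta)$.
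\end{theorem}

We also prove their polynomiality theorem \cite[Theorem~1.2]{BG}.

\begin{theorem}\label{thm:poly}
Let $\delta\ge1$. For $d\ge\delta$, the refined Severi degree $N^{d,\delta}$
of $\PP^2$ is given by a polynomial $N_\delta(d;y)\in\QQ[y,y^{-1},d]$, which
has degree $2\delta$ in $d$ and degree $\delta$ in each of $y$ and $y^{-1}$.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{BG} follows a plan of Gathmann
and Markwig \cite{GM1,GM2}, see also~\cite{IKS}: one shows that the count
does not change across walls in the space of configurations, and then moves
one point far away. Most of the work lies in the first step. For it,
\cite{BG} indicates how to adapt the proof of Itenberg and
Mikhalkin~\cite{IM}. That proof rests on dimension estimates for the strata
of a moduli space of tropical curves, including those where the equations
for closing up the cycles are dependent \cite[Proposition~3.9]{GM1}, and on
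an analysis of the resulting cases. The recent treatment of relative refined
invariants by Shustin and Sinichkin~\cite{SS} relies on the same two sources.

We keep the plan, but we describe a curve by the lines that contain its
edges, instead of by its edge lengths. The moments of these lines form a
flow, every flow occurs, and cycles close up automatically. What can happen
on a wall is then decided by sliding a point along its edge and by the
maximum principle (Lemma~\ref{lem:wall}). No moduli space, dual subdivision
or curve of lower genus appears, and collapsing cycles are not a separate
case. In the second step, lowering a point changes the flow along a single
path, and this path is the part of the curve that splits off.

In \cite{BG}, Theorem~\ref{thm:poly} is proved with floor diagrams, the
templates of Fomin and Mikhalkin~\cite{FM}, and the threshold estimates of
Block~\cite{Bl1}. We deduce it from \eqref{eq:rec} by induction on $\delta$.
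We do not treat its analogs in several parameters
\cite[Theorem~4.1(2),(3)]{BG}.

Our proofs quote no result other than Pick's formula, but several
ingredients are known. The conservation of moments is Mikhalkin's tropical
Menelaus theorem~\cite{Mi17}, used for rational curves by Blomme~\cite{Blo}.
Lemma~\ref{lem:rigid} is a form of \cite[Lemma~4.20]{Mi05}. Strings come from
\cite{GM3}, and Lemma~\ref{lem:strip} and the cutting and gluing of the
lowest part of a curve come from \cite{GM2}. Identity~\eqref{eq:jacobi} is
the Jacobi identity of the quantum torus Lie algebra; for its role in genus
zero see Mandel~\cite{Ma} and Lanzat and Polyak~\cite{LP}. Choi~\cite{Ch}
studied unrefined node polynomials by induction from a recursion of Ran, and
the range $|\beta|\ge\delta$ in Proposition~\ref{prop:poly} was found by
Block~\cite{Bl2}.

Section~\ref{sec:severi} states the recursion. Section~\ref{sec:trop} defines
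the tropical counts and introduces flows. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:rel}. Section~\ref{sec:poly}, which uses only
Section~\ref{sec:severi}, contains the proof of Theorem~\ref{thm:poly}.

\section{Refined Severi Degrees}\label{sec:severi}

Let $c,d\ge0$ and $m$ be integers with $c+md\ge0$, and put
\[
\Delta=\conv\big((0,0),\,(0,d),\,(c,d),\,(c+md,0)\big).
\]
This is the polygon of the line bundle $cF+dH$ on the ruled surface
$\Sigma_m$, where $F$ is a fiber and $H$ a section with $H^2=m$. Both signs
of $m$ are allowed. For $c=0$ and $m\ge1$ it is the polygon of $dH$ on
$\PP(1,1,m)$, and $m=1$ gives $\PP^2$. We fix $c$ and $m$, and drop them and
$y$ from the notation.

Let $\alpha,\beta$ be finitely supported sequences of non-negative integers.
We write
\[
|\alpha|=\sum_k\alpha_k,\quad I\alpha=\sum_k k\alpha_k,\quad
[I]^\alpha=\prod_k[k]^{\alpha_k},\quad
\binom\alpha\beta=\prod_k\binom{\alpha_k}{\beta_k},
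\]
and $e_k$ for the $k$-th unit sequence. Given $\delta\in\ZZ$ and
$\alpha,\beta$ with $I\alpha+I\beta=c+md$, the number of point conditions is
\[
\gamma=|\Delta\cap\ZZ^2|-1-(c+md)+|\beta|-\delta .
\]

\begin{definition}[\cite{GS,BG}]
The \emph{refined relative Severi degrees} are given, for $\gamma>0$, by
\begin{equation}\label{eq:rec}
\begin{split}
N^{d,\delta}(\alpha,\beta)={}&\sum_{k:\,\beta_k>0}[k]\,
N^{d,\delta}(\alpha+e_k,\beta-e_k)\\
&+\sum_{\alpha',\beta'}[I]^{\beta'-\beta}\binom{\alpha}{\alpha'}
\binom{\beta'}{\beta}N^{d-1,\delta'}(\alpha',\beta').
\end{split}
\end{equation}
The second sum is empty if $d=0$. Otherwise it runs over $\alpha'\le\alpha$
and $\beta'\ge\beta$ with $I\alpha'+I\beta'=c+m(d-1)$, and
\begin{equation}\label{eq:delta}
\delta'=\delta-I\alpha'-I\beta'+|\beta'-\beta| .
\end{equation}
For $\gamma\le0$ they are zero, except that $N^{0,0}((c),0)=1$. We put
$N^{d,\delta}=N^{d,\delta}(0,(c+md))$.
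\end{definition}

The bottom row of $\Delta$ has $c+md+1$ lattice points, so \eqref{eq:delta}
says exactly that $\gamma$ drops by one, as it does in the first sum. Since
$\delta'\le\delta$, all degrees with $\delta<0$ vanish. For $c=0$ we start
from the empty curve; one step of the recursion gives the customary initial
value $N^{1,0}(\alpha,0)=1$.

\section{Refined Tropical Curve Counting}\label{sec:trop}

\subsection{Tropical curves}
Fix $n\ge0$ and a \emph{degree}, that is, a finite multiset of non-zero
vectors in $\ZZ^2$. Of these, $a$ are labeled and called \emph{fixed}; the
others are unlabeled and called \emph{free}. We write $u\wedge v$ for the
determinant of $u,v\in\RR^2$.

\begin{definition}
A \emph{type} $\Gamma$ is a finite graph with unbounded \emph{ends}, possibly
disconnected or empty, in which each oriented edge $E$ has a \emph{slope}
$u(E)\in\ZZ^2\setminus\{0\}$ that changes sign with the orientation. We
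require the following.
\begin{enumerate}
\item (Balancing) The slopes of the edges leaving a vertex sum to zero.
\item There are $n$ bivalent vertices, the \emph{markings}, labeled
$1,\dots,n$. Every other vertex is trivalent, with pairwise non-parallel
slopes.
\item The outward slopes of the ends form the degree, and every component
has an end. A component may be a single edge with two ends.
\end{enumerate}
Types are taken up to isomorphism. The \emph{refined multiplicity}
$\mult(\Gamma)$ is the product of $[\,|u\wedge u'|\,]$ over the trivalent
vertices, where $u,u'$ are two of the slopes at the vertex.
\end{definition}

A \emph{realization} of $\Gamma$ assigns a point $x_v\in\RR^2$ to each vertex
$v$, and to each edge a line, parallel to its slope, that contains the points
of its vertices. The \emph{length} $\ell_E\in\RR$ of an edge $E$ from $v$ to
$w$ is defined by $x_w-x_v=\ell_E\,u(E)$. A \emph{tropical curve} is a
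realization with all lengths positive. We regard it as a map
$\Gamma\to\RR^2$.

A \emph{configuration} $\Pi\in\RR^{2n+a}$ consists of points
$p_1,\dots,p_n\in\RR^2$ and numbers $\nu_1,\dots,\nu_a$. A realization
\emph{passes through} $\Pi$ if marking $i$ is at $p_i$, and the $j$-th fixed
end, of slope $u$ say, lies on the line $\{x: x\wedge u=\nu_j\}$. We call
$\Pi$ \emph{generic} if its coordinates are linearly independent over $\QQ$.
For generic $\Pi$, let $T(\Pi)$ be the sum of the multiplicities of the
tropical curves through $\Pi$ with
\begin{equation}\label{eq:dim}
\#\{\text{ends}\}+\sum_i(g_i-1)=n+a,
\end{equation}
where the $g_i$ are the first Betti numbers of the components.

\begin{definition}\label{def:trop}
For $\gamma\ge0$, take $n=\gamma$ and the following degree: $d$ free ends of
each of the slopes $(-1,0)$ and $(1,m)$, then $c$ free ends of slope $(0,1)$,
and, for every $k$, $\alpha_k$ fixed and $\beta_k$ free ends of slope
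$(0,-k)$. The \emph{tropical refined Severi degree} is
\[
N^{d,\delta}_\trop(\alpha,\beta)=T(\Pi)/[I]^\alpha .
\]
For $\gamma<0$ it is zero.
\end{definition}

This is the count of \cite[Sections~3 and~7]{BG}. Indeed, by Pick's formula
the number of nodes defined there is
$|\Delta\cap\ZZ^2|-1-(2d+2c+md)-\sum_i(g_i-1)$, and this equals $\delta$
exactly when \eqref{eq:dim} holds. Proposition~\ref{prop:generic} shows that
our curves are the simple curves counted there. The precise meaning of
``generic'' does not matter, because a configuration through which no
degenerate curve passes can be perturbed without changing the count.

\subsection{Moments and flows}
A \emph{flow} is a real function on oriented edges that changes sign with the
orientation and sums to zero over the edges leaving any vertex. There is no
condition at infinity, so the dimension of the space of flows is the left
side of \eqref{eq:dim}.

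The \emph{moment} of an edge $E$ in a realization is $\mu(E)=x\wedge u(E)$,
for any $x$ on its line. It determines the line. By balancing, the moments
form a flow. Conversely, take any flow $\mu$. At a trivalent vertex the three
equations $x\wedge u(E)=\mu(E)$ sum to zero, so the three lines meet in one
point. At a marking the two lines coincide. Thus \emph{a realization is the
same as a flow together with a position for each marking on its line.}

Let $\rho$ send a flow to its values at the markings (each oriented in some
way) and on the fixed ends. We call $\Gamma$ \emph{rigid} if $\rho$ is a
bijection onto $\RR^{n+a}$. A configuration prescribes just these values, so
a rigid type has a unique realization through every $\Pi$. Its moments,
vertex coordinates and lengths are linear forms in $\Pi$ with rational
coefficients. We put
\[
U_\Gamma=\{\Pi:\ \ell_E(\Pi)>0\text{ for all bounded edges }E\}.
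\]
The \emph{pieces} of $\Gamma$ are the components obtained by cutting it at
all markings.

\begin{lemma}\label{lem:rigid}
A type is rigid if and only if each piece is a tree with exactly one free
end.
\end{lemma}

\begin{proof}
The map $\rho$ is injective if and only if no piece contains a cycle or a
path between two free ends. If every piece has a free end, then any
prescribed values can be routed to the free ends, so $\rho$ is surjective. If
some piece has none, the values flowing into it sum to zero. This relation is
non-trivial, since otherwise the piece would make up a component without
ends.
\end{proof}

Let $\Gamma$ be rigid. If the two sides of marking $i$ lie in one piece, join
them within that piece. Otherwise join each to the free end of its piece.
The resulting embedded cycle or path $Z_i$ is the \emph{string} of the
marking. By rigidity, a flow that vanishes on the fixed ends and at all
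markings other than $i$ is a multiple of the unit flow along $Z_i$.

\begin{lemma}\label{lem:ext}
Let $C$ be a tropical curve, where we allow balanced vertices of any valence.
Let $K\subset C$ be a finite set of points with the same image $x\in\RR^2$.
Then any values on the branches leaving $K$ that sum to zero at each point of
$K$ extend to a flow on $C$.
\end{lemma}

\begin{proof}
Suppose that a component of $C\setminus K$ has no end. Then it contains a
point whose image $x'$ is farthest from $x$. Every slope leaving that point
has negative inner product with $x'-x$, contrary to balancing. So every
component has an end, and we send the value of each branch to infinity along
a path in the component that it enters.
\end{proof}

\begin{proposition}\label{prop:generic}
Only finitely many rigid types have $U_\Gamma\neq\emptyset$. For generic
$\Pi$,
\begin{equation}\label{eq:T}
T(\Pi)=\sum_{\Gamma\text{ rigid},\ \Pi\in U_\Gamma}\mult(\Gamma),
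\end{equation}
and each curve counted is \emph{simple}: a fiber with more than one point
consists of two interior points of non-parallel edges.
\end{proposition}

\begin{proof}
The pieces of a rigid type are trivalent trees with a given total number of
leaves, so there are finitely many graphs. Orient the non-vertical edges of a
curve to the right. By balancing, the horizontal components of the slopes
crossing a general vertical line have a sum that is independent of the line.
So they are bounded in terms of the degree, and likewise the vertical
components.

If a type has a realization through a generic $\Pi$, then the image of $\rho$
is a rational subspace containing a vector with $\QQ$-independent
coordinates. So $\rho$ is surjective, and \eqref{eq:dim} is equivalent to
rigidity. This proves \eqref{eq:T}. (No curve was lost by keeping the $p_i$
off the trivalent vertices. The length from a marking to an adjacent vertex
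is a non-zero rational form, so it cannot vanish at $\Pi$.)

Finally, an incidence among the vertices and lines of a rigid type is a
rational linear condition on $\Pi$. If it holds at a generic $\Pi$, it holds
in all realizations. By Lemma~\ref{lem:ext}, however, the germs of the curve
at the points of a fiber can be translated independently of one another. Only
a transverse crossing of two edges survives all such translations.
\end{proof}

\section{Refined Relative Severi Degrees}\label{sec:rel}

Theorem~\ref{thm:main} is the conjunction of Theorems~\ref{thm:inv}
and~\ref{thm:rec}.

\subsection{Invariance}

\begin{theorem}\label{thm:inv}
For any degree and any $n$, the count $T(\Pi)$ is the same for all generic
$\Pi$.
\end{theorem}

The right side of \eqref{eq:T} is constant on the chambers of the finite
arrangement of hyperplanes $\ell_E=0$, taken over the rigid types with
$U_\Gamma\ne\emptyset$. So it is enough to compare its values on the two
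sides of one hyperplane $W$, near a point $\Pi_0\in W$ that lies on no other.
Only types with $\Pi_0\in\overline{U_\Gamma}$ contribute there. Call an edge
$E$ of such a type \emph{short} if $\ell_E(\Pi_0)=0$. Contracting the short
edges of the realization through $\Pi_0$ gives a balanced graph $C_0$ with
positive lengths, the \emph{limit} of $\Gamma$.

\begin{lemma}\label{lem:wall}
One of the following holds.
\begin{enumerate}
\item There is a single short edge, and it joins a marking to a trivalent
vertex.
\item The short edges, if any, are pairwise disjoint and contain no marking.
\end{enumerate}
\end{lemma}

\begin{proof}
The lengths of the short edges vanish on $W$ and are positive on $U_\Gamma$,
so they are positive multiples of each other.

Suppose that a short edge $E$ contains marking $i$. Sliding $p_i$ along its
line does not change the flow, so it moves no other vertex. In one direction
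this increases $\ell_E$ and increases no other length. Hence $E$ is the only
short edge. Its other vertex is not a marking, by Lemma~\ref{lem:rigid}.

Otherwise the short edges form a forest, again by Lemma~\ref{lem:rigid}, so
$\Gamma$ and $C_0$ have the same flows. A tree $B$ of this forest, together
with the branches leaving it, can be realized with arbitrary lengths. The
moments of these branches sum to zero, so they extend to a flow by
Lemma~\ref{lem:ext}, applied to the vertex of $C_0$ to which $B$ contracts.
The lengths of the edges of $B$ are therefore linearly independent forms in
$\Pi$. As they are proportional, $B$ has only one edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
We show that the types with a given limit $C_0$ contribute equally on both
sides of $W$. Near $\Pi_0$, only the signs of the short lengths are in
question.

\smallskip
\emph{Case 1: marking $i$ is at a trivalent vertex $v$ of $C_0$.} Let
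$E_1,E_2,E_3$ be the edges leaving $v$, with slopes $u_1,u_2,u_3$. A type
with limit $C_0$ is one of the three types $\Gamma_j$ obtained by moving the
marking onto $E_j$. They are distinct, but have the same flows and the same
multiplicity. At least one is rigid, and its string $Z_i$ uses exactly two of
the edges, say $E_1$ and $E_2$. Hence $\Gamma_1$ and $\Gamma_2$ are rigid and
$\Gamma_3$ is not. The flows of $\Gamma_1$ and $\Gamma_2$ through any $\Pi$
differ by a flow along $Z_i$, so they have the same value $\mu_3$ on $E_3$.
If $\ell_j$ is the short length of $\Gamma_j$, then $p_i=x_v+\ell_ju_j$ in
the realization of $\Gamma_j$, and so
\[
\ell_1\,(u_1\wedge u_3)=p_i\wedge u_3-\mu_3=\ell_2\,(u_2\wedge u_3).
\]
Balancing gives $\ell_2=-\ell_1$. Exactly one of the two types thus
contributes on each side.

\smallskip
\emph{Case 2: all markings of $C_0$ are bivalent.} The types with limit $C_0$
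arise by splitting each four-valent vertex into two trivalent vertices with
non-parallel slopes. Each such choice gives a rigid type, and the flow
through $\Pi$ does not depend on the choice. Different choices give
non-isomorphic types. Indeed, an isomorphism would induce an automorphism of
$C_0$ preserving labels and slopes. This fixes all leaves of the pieces,
which are trees, so it is the identity.

Let $u_1,\dots,u_4$ be the slopes leaving a four-valent vertex and
$\mu_1,\dots,\mu_4$ the corresponding moments. Put $w_{ij}=u_i\wedge u_j$ and
\[
D=w_{23}\mu_1+w_{31}\mu_2+w_{12}\mu_3 .
\]
In the splitting $12|34$, let the edges $1,2$ meet at $x$. Then $3,4$ meet at
$x+\ell(u_3+u_4)$, where $\ell$ is the new length. Since
$w_{23}u_1+w_{31}u_2+w_{12}u_3=0$, we get
\[
D=\ell\,w_{12}w_{43}.
\]
So this splitting is allowed and has positive length if and only if
$Dw_{12}w_{43}>0$, and then its two vertices have weight
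$\operatorname{sign}(D)\,[w_{12}][w_{43}]$. The other two splittings are
obtained by permuting $1,2,3$ cyclically, which preserves $D$. One of the
three occurs in a type with limit $C_0$, so $D$ vanishes only on $W$.

The contribution of $C_0$ is therefore a constant times a product of local
sums, one for each four-valent vertex, each depending only on the sign of its
$D$. With $(r,s,t)=(w_{23},w_{31},w_{12})$ we have $w_{43}=s-r$, and the
local sum for $D>0$ minus that for $D<0$ is
\begin{equation}\label{eq:jacobi}
[t][s-r]+[r][t-s]+[s][r-t]=0 .
\end{equation}
To see that it vanishes, put $\{k\}=y^{k/2}+y^{-k/2}$. Then
$(y^{1/2}-y^{-1/2})^2[t][s-r]$ equals $\{s+t-r\}-\{t+r-s\}$, and the cyclic
sum telescopes.
\end{proof}

\subsection{The recursion}
From now on the degree is that of Definition~\ref{def:trop}. We orient each
piece of a rigid type towards its free end. Every trivalent vertex then has
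exactly one outgoing edge.

\begin{lemma}\label{lem:strip}
A vertical strip that contains the markings and the fixed ends of a tropical
curve of rigid type contains all its vertices.
\end{lemma}

\begin{proof}
Suppose that a leftmost vertex lies to the left of the strip. It is
trivalent, so one of its edges points strictly to the left. Any such edge is
a free end of slope $(-1,0)$, and hence is the outgoing edge. The horizontal
components of the other two slopes are thus non-negative integers with sum
$1$, so some incoming edge is vertical. It is not a fixed end, so it is the
outgoing edge of another leftmost vertex. But we have just seen that this
outgoing edge has slope $(-1,0)$, a contradiction. On the right we argue in
the same way with the slope $(1,m)$.
\end{proof}

\begin{theorem}\label{thm:rec}
The $N^{d,\delta}_\trop(\alpha,\beta)$ satisfy \eqref{eq:rec} and its initial
conditions.
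\end{theorem}

\begin{proof}
If $n=0$, all leaves of a piece but one are fixed ends. Then all slopes are
vertical, so there are no vertices, and the curve consists of vertical lines,
each with a fixed end and an end of slope $(0,1)$. This is the initial
condition.

Let $n>0$. By Theorem~\ref{thm:inv} we may take $p_1=(\xi,-M)$ and let
$M\to\infty$, keeping the other coordinates of $\Pi$ fixed and
$\QQ$-independent. Lengths are affine in $M$, so the set of contributing
types is eventually constant. Let $C$ be a curve of one of these types, and
$u$ its slope at marking $1$. Of the prescribed values of the flow, only
$p_1\wedge u$ can depend on $M$.

\smallskip
\emph{Case 1: $u$ is vertical.} Then the flow is constant, and no vertex
other than marking $1$ moves. So the edge below the marking is an end, say of
slope $(0,-k)$. It is a piece, hence free. Erase the marking and declare the
end fixed, at abscissa $\xi$. This changes neither $\rho$ nor the
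multiplicity, and for large $M$ it is a bijection onto the curves counted by
$N^{d,\delta}_\trop(\alpha+e_k,\beta-e_k)$. As
$[I]^{\alpha+e_k}=[k][I]^\alpha$, we obtain the first sum in \eqref{eq:rec}.

\smallskip
\emph{Case 2: $u$ is not vertical.} Then the flow changes at a constant
non-zero rate along the string $Z=Z_1$, and nowhere else. The vertices off
$Z$ stay put. Each trivalent vertex on $Z$ moves to infinity along the
stationary line of its third edge, and by Lemma~\ref{lem:strip} this edge is
vertical. The horizontal component of the slope is therefore constant along
$Z$. So $Z$ is the graph of a piecewise linear function, with ends of slopes
$(-1,0)$ and $(1,m)$, and it is translated downwards with $p_1$. For large
$M$ its vertices lie below all the others.

Since $Z$ is oriented from $p_1$ towards its two ends, the vertical edges
attached to it are incoming, and none is a free end. Those below $Z$ are thus
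fixed ends, and those above $Z$ are bounded. Delete $Z$ and the former, and
prolong the latter to free downward ends. The resulting curve $C'$ has data
$d-1$, $\alpha'\le\alpha$ and $\beta'\ge\beta$, and balancing gives
$I\alpha'+I\beta'=c+m(d-1)$. It is rigid by Lemma~\ref{lem:rigid}, its new
pieces being the subtrees that were attached to $Z$ from above. It has $n-1$
markings, which is condition \eqref{eq:delta}.

Conversely, given $\alpha'$ and $\beta'$, choose the fixed ends to be kept,
in $\binom{\alpha}{\alpha'}$ ways. Choose a rigid curve $C'$ through these
and $p_2,\dots,p_n$. Then choose the free downward ends of $C'$ that are to
remain ends, in $\binom{\beta'}{\beta}$ ways. Its other free downward ends
must be attached to $Z$ from above, and the other fixed ends from below. The
abscissas of all these are distinct from each other and from $\xi$, because
$C'$ is simple and its moments are rational linear forms in its own
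conditions. Now $Z$ is determined. It passes through $p_1$ and is horizontal
on the far left. By balancing, its gradient drops by $k$ at an edge of slope
$(0,\pm k)$ attached from above, and rises by $k$ at one attached from below.
The last gradient is $I(\alpha-\alpha')-I(\beta'-\beta)=m$, as required. For
large $M$ all lengths are positive, and the type is rigid by
Lemma~\ref{lem:rigid}. This inverts the previous construction.

A vertex of $Z$ with an edge of slope $(0,\pm k)$ has weight $[k]$. Hence
\[
\frac{\mult(C)}{[I]^{\alpha}}
=\frac{[I]^{\alpha-\alpha'}[I]^{\beta'-\beta}\mult(C')}{[I]^{\alpha}}
=[I]^{\beta'-\beta}\,\frac{\mult(C')}{[I]^{\alpha'}},
\]
and we obtain the second sum in \eqref{eq:rec}.
\end{proof}

\section{Polynomiality Proof}\label{sec:poly}

In this section $c=0$ and $m=1$. For $d\ge1$, equation \eqref{eq:rec} also
holds when $\gamma\le0$, since then both sides vanish. Put
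\[
b=\sum_{k\ge2}\beta_k,\qquad \tau=\sum_{k\ge2}(k-1)\beta_k,\qquad
\eps=I\alpha+\tau=d-|\beta| ,
\]
and define $b',\tau',\eps'$ in the same way from $\alpha',\beta'$.
Substituting \eqref{eq:rec} repeatedly into its own first sum gives
\begin{equation}\label{eq:unrolled}
N^{d,\delta}(\alpha,\beta)=\sum_{\kappa,\alpha',\beta'}
\frac{|\beta-\kappa|!}{\prod_k(\beta_k-\kappa_k)!}
\binom{\alpha+\beta-\kappa}{\alpha'}\binom{\beta'}{\kappa}
[I]^{\beta+\beta'-2\kappa}\,N^{d-1,\delta'}(\alpha',\beta').
\end{equation}
Here $\kappa\le\beta$, $\kappa\le\beta'$ and $I\alpha'+I\beta'=d-1$, and
\eqref{eq:delta} becomes
\begin{equation}\label{eq:budget}
\delta=\delta'+\eps'+|\kappa| .
\end{equation}

\begin{proposition}\label{prop:poly}
Fix $\sigma=(\delta,\alpha,\beta_2,\beta_3,\dots)$ with $\delta\ge0$. Let
$\beta_1$ be determined by $I\alpha+I\beta=d$, and put
$f_\sigma(d)=N^{d,\delta}(\alpha,\beta)$, or $f_\sigma(d)=0$ if $\beta_1<0$.
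For $d\ge\delta+\eps$, that is for $|\beta|\ge\delta$, the function
$f_\sigma$ is a polynomial in $d$ over $\QQ[y^{\pm1/2}]$ of degree at most
$2\delta+b$.
\end{proposition}

\begin{proof}
Index the terms of \eqref{eq:unrolled} by the pairs $(\kappa,\sigma')$ that
satisfy \eqref{eq:budget}, $\delta'\ge0$, and
$\kappa_k\le\min(\beta_k,\beta'_k)$ for $k\ge2$. They form a finite set that
does not depend on $d$. We claim that
\begin{equation}\label{eq:P}
f_\sigma(d)=\sum_{\kappa,\sigma'}P_{\kappa,\sigma'}(d)\,f_{\sigma'}(d-1)
\qquad\text{for }d\ge\max(1,\delta+\eps),
\end{equation}
with polynomials $P_{\kappa,\sigma'}$ of degree at most
$b+\alpha'_1+\kappa_1$.

The multinomial coefficient is a constant times $s(s-1)\cdots(s-t+1)$, where
$s=d-\eps-|\kappa|$ and $t=\sum_{k\ge2}(\beta_k-\kappa_k)\le b$. In our range
$s\ge0$, because $|\kappa|\le\delta$. So this product vanishes when $s<t$,
which is when $\beta_1<\kappa_1$ and the term should be absent. The two
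binomial factors are polynomials in $d$ of degrees at most $\alpha'_1$ and
$\kappa_1$. These give the correct values if $\beta_1\ge\kappa_1$ and
$\beta'_1\ge0$, while $f_{\sigma'}(d-1)=0$ if $\beta'_1<0$. The factor
$[I]^{\beta+\beta'-2\kappa}$ is constant, since $[1]=1$. This proves the
claim.

We now use induction on $\delta$, treating $\eps=0$ first. Let
$d\ge\delta+1$. Then $d-1\ge\delta'+\eps'$ by \eqref{eq:budget}. Moreover
$\alpha'_1+b'+\kappa_1\le\eps'+|\kappa|=\delta-\delta'$. So once the
proposition is known for $\sigma'$, the corresponding terms of \eqref{eq:P}
are polynomials of degree at most $b+\delta+\delta'$. The only term with
$\delta'=\delta$ has $\kappa=0$ and $\eps'=0$, and is a multiple of
$N^{d-1,\delta}$.

If $\eps=0$, then $f_\sigma(d)=N^{d,\delta}$, $b=0$, and that term has
coefficient $1$. Hence $N^{d,\delta}-N^{d-1,\delta}$ is a polynomial of
degree at most $2\delta-1$ for $d\ge\delta+1$; it is zero if $\delta=0$.
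Summing, we find that $N^{d,\delta}$ is a polynomial of degree at most
$2\delta$ for $d\ge\delta$. If $\eps>0$, then $d\ge\delta+\eps$ implies
$d\ge\delta+1$, and the proposition is by now known for every $\sigma'$ in
\eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Proposition~\ref{prop:poly}, it remains to determine the powers of $y$
that occur and the exact degrees. All exponents of $y$ in
$N^{d,\delta}(\alpha,\beta)$ lie in $\delta+\tau/2-\ZZ_{\ge0}$. This follows
by induction from \eqref{eq:rec}. It is clear for the first sum, and for the
second we have, by \eqref{eq:delta},
\[
\tfrac12(\tau'-\tau)+\delta'+\tfrac12\tau'
=\delta+\tfrac12\tau-I\alpha'-I\beta .
\]
By the symmetry $y\mapsto y^{-1}$, the polynomial $N_\delta(d;y)$ thus
involves only integer powers $y^j$ with $|j|\le\delta$.

All terms of \eqref{eq:unrolled} have non-negative coefficients. Apply it
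twice with $\kappa=\alpha'=0$, first with $\beta'=(d-3,1)$ and then with
$\beta'=(d-2)$. For $d\ge3$ this gives, coefficient by coefficient,
\[
N^{d,\delta}-N^{d-1,\delta}\ \ge\ (d-2)\,[2]^2\,N^{d-2,\delta-1}.
\]
Since $N^{d,0}=1$, induction on $\delta$ shows that the coefficient of
$y^{\pm\delta}$ in $N^{d,\delta}$ grows at least like a positive multiple of
$d^{2\delta}$. So both degree bounds are attained.
\end{proof}

\begin{example}
For $\delta=1$ and $d\ge2$, equation \eqref{eq:unrolled} reads
$N^{d,1}=N^{d-1,1}+(d-1)+d+(d-2)[2]^2$. As $N^{1,1}=0$, we get
\[
N_1(d;y)=d^2-1+\binom{d-1}{2}(y+2+y^{-1}).
\]
For cubics this is $y+10+y^{-1}$, and at $y=1$ it is $3(d-1)^2$.
\end{example}

\end{document}
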